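\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{rema}{Remark}

\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On monodromy and integral Hodge classes on uniruled or Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth connected complex projective threefold. A class in
$H^4(X,\mathbb{Z})$, possibly of torsion, is a Hodge class if its image in
complex cohomology has type $(2,2)$. It is algebraic if it is the class of a
$1$-cycle with integer coefficients. Every Hodge class of degree $4$ has a
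nonzero algebraic multiple, but the class itself may fail to be algebraic.
Koll\'ar \cite{kollar} found such classes on hypersurfaces of high degree in
$\mathbb{P}^4$, and Benoist and Ottem \cite{BO} found others on products of
an Enriques surface and an elliptic curve. Our purpose is to give a short
proof of the following positive result.

\begin{theo}\label{main}
Assume that $X$ is uniruled, or that $K_X\cong\mathcal{O}_X$. Then every
Hodge class in $H^4(X,\mathbb{Z})$ is algebraic.
\end{theo}

This theorem is due to Voisin \cite{voisin}, with the additional assumption
$H^2(X,\mathcal{O}_X)=0$ in the second case. Grabowski \cite{grabowski}
treated abelian threefolds. Totaro \cite{totaro} removed the additional
assumption by extending Voisin's method, and also allowed singular minimal
models, which we do not consider. The uniruled case is now also contained in
the work of Hu and Wu \cite{HW}, which combines an analytic construction of
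rational curves on rationally connected varieties with results of Tian on
Kato homology.

Voisin looks for the required cycles on the smooth members $S_t$ of an ample
linear system. It is enough to show that the real vanishing classes which
become of type $(1,1)$ on some $S_t$ fill an open set, and almost all of
\cite{voisin} is devoted to this point. The proof there uses a degeneration
to determinantal surfaces with many nodes, vanishing theorems on
Grassmannians, uniform position, and rank estimates in Jacobian rings.

We keep the starting point, but use none of these tools. We show that the
open set exists as soon as the rank of the period map is at least the Hodge
number $h^{2,0}$ of the vanishing cohomology. The argument is as follows. If
the spaces $F^1$ of the vanishing cohomology do not fill an open set, they
sweep out a germ $Y$ of positive codimension. By the Picard-Lefschetz
formula, no nonzero infinitesimal isometry is tangent to $Y$. Thus parallel
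transport along a Noether-Lefschetz locus can be recognized by the fact that
it preserves $Y$, and this is an algebraic condition. The theorem of the
fixed part then forces the period map to be constant on this locus, whose
dimension is too large for that.

The principle that large monodromy and a dimension count suffice to produce
Hodge classes is due to Eterovi\'c and Scanlon \cite{ES} and to Khelifa and
Urbanik \cite{KU}, who derive it from the Ax-Schanuel theorem \cite{BT}. The
work closest to ours is that of Mason \cite{mason}. Using \cite{KU}, the
geometric Zilber-Pink theorem of \cite{BKU}, and essentially the dimension
count of our section \ref{sec3}, he proves that the general Noether-Lefschetz
components are dense when $X$ is Fano or Calabi-Yau. What we add is a direct
proof of the openness statement, which needs no transcendence theorem. Its
ingredients have precedents in that subject: stabilizers normalized by
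monodromy appear in \cite{BT}, the bundle of frames in \cite{BCFN}, and the
algebraicity of jets of periods in \cite{urbanik}. Apart from classical Hodge
theory, the only substantial result we quote is Mori's theorem, which plays
the same role as in \cite{voisin}.

Section \ref{sec1} states the criterion on the period map and reduces it to
the openness statement, which is proved in section \ref{sec2}. In section
\ref{sec3} we check the criterion for the threefolds of Theorem \ref{main}.
The appendix contains a computation with reflections.

\section{A criterion on the rank of the period map}\label{sec1}

Let $L$ be a very ample divisor on $X$, and let $B\subset|L|$ be the open set
parameterizing the smooth surfaces $j_t:S_t\hookrightarrow X$. We put
$$V_t:=\Ker\,(j_{t*}:H^2(S_t,\mathbb{C})\rightarrow H^4(X,\mathbb{C})),
\qquad d:=\dim B,\qquad h:=\dim V_t^{2,0},$$
and we write $\langle\,,\rangle$ for the intersection form. The following
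facts are classical.

\begin{enumerate}
\item[(a)] (Lefschetz, see \cite[II, Chapters 1 and 2]{book}.) The map
$j_{t*}:H^2(S_t,\mathbb{Z})\rightarrow H^4(X,\mathbb{Z})$ is surjective, and
$j_{t*}j_t^*:H^2(X,\mathbb{Q})\rightarrow H^4(X,\mathbb{Q})$ is bijective.
There is thus an orthogonal decomposition of Hodge structures
\begin{equation}\label{decomp}
H^2(S_t,\mathbb{Q})=j_t^*H^2(X,\mathbb{Q})\oplus V_{t,\mathbb{Q}},
\end{equation}
and $\langle\,,\rangle$ is nondegenerate on $V_t$.

\item[(b)] (Picard-Lefschetz, see \cite[II, Chapters 2 and 3]{book}.) The set
$\Delta$ of vanishing cycles spans $V_t$, and
$\langle\delta,\delta\rangle=-2$ for $\delta\in\Delta$. The monodromy group
$\Gamma\subset O(V_t)$ is generated by the reflections
$s_\delta(z)=z+\langle z,\delta\rangle\delta$. It preserves $\Delta$ and acts
transitively on it up to sign.

\item[(c)] (\cite{KO}, \cite[I, Chapter 10]{book}.) The $V_t$ are the fibres
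of an algebraic vector bundle $\mathcal{V}$ on $B$, on which the intersection
form, the Hodge filtration and the Gauss-Manin connection $\nabla$ are
algebraic. One has $\nabla F^2\mathcal{V}\subset F^1\mathcal{V}\otimes\Omega_B$.
The induced map
$$\theta_t:T_tB\rightarrow \mathrm{Hom}\,(V_t^{2,0},V_t^{1,1})$$
is the differential of the period map. Like the corresponding map for the
whole of $H^2(S_t)$, it is given by contraction with the Kodaira-Spencer
class.

\item[(d)] (Theorem of the fixed part \cite[4.1.2]{deligne}.) Let $\pi$ be a
smooth projective morphism to a smooth connected quasi-projective variety. A
global section of $R^k\pi_*\mathbb{C}$ which has type $(p,q)$ at one point
has type $(p,q)$ at every point.
\end{enumerate}

Our criterion applies to any threefold $X$ and any very ample $L$.

\begin{prop}\label{criterion}
If $\rk\theta_t\geq h$ for all $t\in B$, then every Hodge class in
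$H^4(X,\mathbb{Z})$ is algebraic.
\end{prop}

Let $E$ be the total space of $F^1\mathcal{V}$. Its points are the pairs
$e=(t,\lambda)$ with $\lambda\in F^1V_t$. Parallel transport from the nearby
fibres to $V_t$ defines a germ of holomorphic map
$$\tau_e:(E,e)\rightarrow (V_t,\lambda).$$
The main step is the following statement, proved in the next section.

\begin{prop}\label{submersion}
If $\rk\theta_t\geq h$ for all $t\in B$, then there is a point $e\in E$ at
which $\tau_e$ is a submersion.
\end{prop}

{\bf Proof of Proposition \ref{criterion}.} This is the cone argument of
\cite[section 1]{voisin}, which comes from Green's density criterion, in the
form given to it in \cite[sections 4 and 5]{totaro}.

On the tangent space $F^1V_t$ to the fibre of $E\rightarrow B$, the
differential of $\tau_e$ is the inclusion into $V_t$. Hence $\tau_e$ is a
submersion at $e=(t,\lambda)$ exactly when the induced map
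$$\mu_\lambda:T_tB\rightarrow V_t/F^1V_t$$
is surjective. Proposition \ref{submersion} provides such a point. The map
$\mu_\lambda$ depends linearly on $\lambda$, and it vanishes for
$\lambda\in F^2V_t$ by (c), so we can take $\lambda$ in $V_t^{1,1}$. The real
points of $V_t^{1,1}$ are Zariski dense, so we can also take $\lambda$ real.

Identify the cohomology groups of the surfaces $S_s$, for $s$ in a ball around
$t$. The union of the $F^1V_s$ contains a neighbourhood of $\lambda$ in $V_t$
and is stable under homotheties. It therefore contains a nonempty open cone
$C$ of $V_{t,\mathbb{R}}$. A real class in $F^1V_s$ has type $(1,1)$, so each
element of $C$ has type $(1,1)$ on some $S_s$.

Now let $\alpha\in H^4(X,\mathbb{Z})$ be a Hodge class. Choose
$\beta\in H^2(S_t,\mathbb{Z})$ with $j_{t*}\beta=\alpha$, and decompose its
rational class according to (\ref{decomp}):
$$\beta_{\mathbb{Q}}=j_t^*\eta+\beta'.$$
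As $j_{t*}j_t^*\eta=\alpha_\mathbb{Q}$, the class $\eta$ has type $(1,1)$ by
(a). We may add to $\beta$ any integral class killed by $j_{t*}$. This leaves
$\eta$ unchanged and moves $\beta'$ through a translate of a full lattice in
$V_{t,\mathbb{R}}$. Since $C$ contains balls of arbitrarily large radius, we
can arrange that $\beta'\in C$. Then $\beta$ is an integral class of type
$(1,1)$ on some $S_s$. By the Lefschetz $(1,1)$ theorem it is the class of a
divisor on $S_s$, and $\alpha=j_{s*}\beta$ is algebraic.
\cqfd

\section{Proof of Proposition \ref{submersion}}\label{sec2}

Let $\sigma$ be the tautological section $(t,\lambda)\mapsto\lambda$ of the
pull-back of $\mathcal{V}$ to $E$. The differential of $\tau_e$ at $e$ is the
value of $\nabla\sigma$ at $e$. By (c), the set $E^0\subset E$ where its rank
takes the maximal value $m$ is therefore Zariski open. We argue by
contradiction and assume throughout this section that
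$$m<\dim V_t.$$
Since $m\geq\dim F^1V_t=\dim V_t-h$, we have $h>0$. Thus $\theta_t\neq0$ and
$V_t^{1,1}\neq0$, so the intersection form does not vanish identically on
$F^1V_t$. We can therefore fix a point
$$e_0=(t_0,\lambda_0)\in E^0,\qquad\langle\lambda_0,\lambda_0\rangle\neq0.$$
Put $V:=V_{t_0}$ and $\tau:=\tau_{e_0}$. By the constant rank theorem, $e_0$
has a contractible open neighbourhood $U\subset E^0$ on which $\tau$ is a
surjective submersion
$$\tau:U\rightarrow Y,$$
where $Y$ is a closed $m$-dimensional submanifold of an open set
$W\subset V$. The fibre $N:=\tau^{-1}(\lambda_0)\subset U$ is a manifold of
dimension
\begin{equation}\label{dimN}
\dim N=d+(\dim V-h)-m>d-h.
\end{equation}
We are going to show that the period map is constant along $N$ near $e_0$.

Monodromy enters through the following fact, which is checked in the appendix.

\begin{lemm}\label{irreducible}
The only vector subspaces of $\so(V)$ stable under conjugation by $\Gamma$ are
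$0$ and $\so(V)$.
\end{lemm}

\begin{lemm}\label{rigid}
Let $a\in\so(V)$. If $a(y)\in T_yY$ for all $y$ in a nonempty open subset of
$Y$, then $a=0$.
\end{lemm}
{\bf Proof.} The map $\tau$ continues to a holomorphic map
$\tau:\widetilde{E}\rightarrow V$ of constant rank $m$ on the universal cover
$\widetilde{E}$ of $E^0$. Consider the vector space
$$\mathfrak{h}:=\{b\in\so(V)\ :\ b(\tau(x))\in\Ima d\tau_x\
\text{ for all }x\in\widetilde{E}\}.$$
The class of $a(\tau(x))$ modulo $\Ima d\tau_x$ is a holomorphic section of the
vector bundle $\mathrm{Coker}\,d\tau$. It vanishes on a nonempty open set, hence
everywhere. Thus $a\in\mathfrak{h}$.

As $E^0$ is Zariski open in $E$, the map
$\pi_1(E^0)\rightarrow\pi_1(E)=\pi_1(B)$ is surjective. So for each
$\gamma\in\Gamma$ there is a deck transformation $\tilde\gamma$ with
$\tau\circ\tilde\gamma=\gamma\circ\tau$, and consequently
$\gamma\mathfrak{h}\gamma^{-1}=\mathfrak{h}$. If $a\neq0$, Lemma
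\ref{irreducible} gives $\mathfrak{h}=\so(V)$. Then $\Ima d\tau_{e_0}$ contains
$\so(V)\cdot\lambda_0=\lambda_0^\perp$. It also contains $F^1V$, hence
$\lambda_0$. Since $\langle\lambda_0,\lambda_0\rangle\neq0$, it is equal to
$V$, contrary to our assumption on $m$.
\cqfd

Let $P$ be the quasi-projective variety of pairs $(e,g)$, where
$e=(t,\lambda)\in E^0$ and $g:V\rightarrow V_t$ is a complex linear isometry.
We introduce the subset
$$Z:=\{(e,g)\in P\ :\ g^{-1}\circ\tau_e\text{ maps the germ }(E,e)
\text{ into the germ }(Y,\lambda_0)\}.$$
Although $Y$ is only analytic, we have:

\begin{lemm}\label{closed}
The set $Z$ is Zariski closed in $P$.
\end{lemm}
{\bf Proof.} The statement is local on $E^0$ for the Zariski topology. We may
thus choose regular functions $z_1,\ldots,z_k$ whose differentials form a
basis of the cotangent bundle. They give holomorphic coordinates near each
point, and the vector fields $\partial/\partial z_i$ are algebraic. For a
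multi-index $I$, let $\nabla^I$ be the corresponding iterated covariant
derivative. Then
\begin{equation}\label{jets}
\partial^I(g^{-1}\circ\tau_e)(e)=g^{-1}\big((\nabla^I\sigma)(e)\big),
\end{equation}
and by (c) the right hand side is a regular function of $(e,g)$ with values
in $V$.

Let $\phi_1,\ldots,\phi_r$ be holomorphic equations for $Y$ near $\lambda_0$.
The pair $(e,g)$ belongs to $Z$ if and only if $g^{-1}(\sigma(e))=\lambda_0$
and all the Taylor coefficients at $e$ of the functions
$\phi_i\circ g^{-1}\circ\tau_e$ vanish. The first condition defines a Zariski
closed subset of $P$. On this subset, the chain rule expresses each Taylor
coefficient as a polynomial in the coordinates of finitely many of the vectors
(\ref{jets}). The coefficients of this polynomial are constants, because they
involve only the derivatives of $\phi_i$ at the fixed point $\lambda_0$. Hence
$Z$ is defined by the vanishing of a family of regular functions.
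\cqfd

Over $U$, parallel transport identifies $P$ with $U\times O(V)$.

\begin{lemm}\label{local}
In a neighbourhood of $(e_0,\Id)$ for the usual topology, $Z$ coincides with
$N\times\{\Id\}$.
\end{lemm}
{\bf Proof.} In this trivialization, $\tau_e$ is the germ of $\tau$ at $e$,
and its image is the germ $(Y,\tau(e))$. All the germs of $Y$ are smooth of
the same dimension, so for $e\in U$ we have
\begin{equation}\label{germs}
(e,g)\in Z\quad\Longleftrightarrow\quad
g\text{ maps }(Y,\lambda_0)\text{ onto }(Y,\tau(e)).
\end{equation}
In particular $(e,\Id)\in Z$ if and only if $e\in N$. It remains to see that
$g$ is constant on $Z$ near $(e_0,\Id)$.

Choose a connected open neighbourhood $Y'$ of $\lambda_0$ in $Y$ and an open
neighbourhood $G$ of $\Id$ in $O(V)$ such that $g(Y')\subset W$ for all
$g\in G$. If $(e,g)\in Z\cap(U\times G)$, the closed analytic subset
$\{y\in Y':g(y)\in Y\}$ of $Y'$ has nonempty interior by (\ref{germs}). Hence
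$g(Y')$ is contained in $Y$, and it is open in $Y$ for dimension reasons.

Let $s\mapsto(e(s),g(s))$ be a holomorphic arc in $Z\cap(U\times G)$.
Differentiating the relation $g(s)(y)\in Y$ for $y\in Y'$, we find that
$g'(s)g(s)^{-1}\in\so(V)$ is tangent to $Y$ along the open set $g(s)(Y')$.
By Lemma \ref{rigid}, $g'(s)=0$. Thus $g$ is locally constant on the smooth
locus of $Z\cap(U\times G)$, and so it is equal to $\Id$ on each analytic
branch of $Z$ through $(e_0,\Id)$.
\cqfd

We can now conclude. Give $Z$ its reduced structure. By Lemma \ref{local}, it
is smooth at $(e_0,\Id)$. Let $Z^0$ be the connected component of its smooth
locus containing this point. By Lemma \ref{closed}, $Z^0$ is a smooth connected
quasi-projective variety mapping algebraically to $B$, and we pull back to it
the family of surfaces $S_t$.

For $v\in V^{2,0}$, the formula $(e,g)\mapsto g(v)$ defines a holomorphic
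section of the pull-back of $\mathcal{V}$ on the whole of $Z^0$. By Lemma
\ref{local} this section is flat near $(e_0,\Id)$, hence flat everywhere. It
has type $(2,0)$ at $(e_0,\Id)$, hence everywhere by (d). In other words,
every $v\in V^{2,0}$ remains of type $(2,0)$ under parallel transport along
$N$ near $e_0$. It follows that $\theta_{t_0}$ vanishes on the image of
$$T_{e_0}N=\Ker d\tau_{e_0}\rightarrow T_{t_0}B.$$
This last map is injective, since $d\tau_{e_0}$ is injective on the tangent
space to the fibre of $E\rightarrow B$. By (\ref{dimN}) we get
$\dim\Ker\theta_{t_0}>d-h$, that is $\rk\theta_{t_0}<h$. This contradiction
proves Proposition \ref{submersion}.
\cqfd

\section{Proof of Theorem \ref{main}}\label{sec3}

We apply Proposition \ref{criterion} to $L=nH$, with $H$ ample and $n$ large.
Let $S=S_t$. The tangent space $T_tB$ is the image of $H^0(X,L)$ in the space
$H^0(S,\mathcal{O}_S(L))$ of normal vector fields. The space $V_t^{2,0}$ is the
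kernel of the Gysin map $H^0(S,K_S)\rightarrow H^1(X,K_X)$, which is, up to a
nonzero scalar, the coboundary of the adjunction sequence
$$0\rightarrow K_X\rightarrow K_X(L)\rightarrow K_S\rightarrow0.$$
So $V_t^{2,0}$ is the image of $H^0(X,K_X+L)$ in $H^0(S,K_S)$, and
\begin{equation}\label{dh}
d=h^0(X,L)-1,\qquad h=h^0(X,K_X+L)-h^0(X,K_X).
\end{equation}
The kernel of $\theta_t$ is controlled by the following case of Green's
infinitesimal Torelli theorem \cite{green}, whose proof we include.

\begin{lemm}\label{torelli}
For $n$ large enough and all $t\in B$, the space $\Ker\theta_t$ is contained
in the image of $H^0(X,T_X)\rightarrow H^0(S,\mathcal{O}_S(L))$.
\end{lemm}
{\bf Proof.} By Serre vanishing and duality, the four groups
$$H^1(X,\Omega^2_X(K_X+2L)),\qquad H^2(X,\Omega^2_X(K_X+L)),$$
$$H^1(X,2K_X+2L),\qquad H^1(X,T_X(-L))$$
are zero for large $n$. Serre vanishing on $X\times X$, applied to the ideal of
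the diagonal twisted by $K_X\boxtimes K_X$ and to the ample bundle
$\mathcal{O}_X(H)\boxtimes\mathcal{O}_X(2H)$, shows also that for large $n$ the
multiplication
\begin{equation}\label{mult}
H^0(X,K_X+L)\otimes H^0(X,K_X+2L)\rightarrow H^0(X,2K_X+3L)
\end{equation}
is surjective. None of these conditions involves $t$.

The conormal sequence of $S$ gives an exact sequence
$$0\rightarrow\Omega_S\rightarrow\Omega^2_X(L)|_S\rightarrow K_S(L)
\rightarrow0.$$
The coboundaries of this sequence and of its twist by $K_S$ are the horizontal
arrows of a commutative diagram, whose vertical arrows are multiplications:
$$\begin{matrix}
H^0(S,K_S)\otimes H^0(S,K_S(L))&\longrightarrow&
H^0(S,K_S)\otimes H^1(S,\Omega_S)\\
\downarrow&&\downarrow\\
H^0(S,K_S^{\otimes2}(L))&\longrightarrow&H^1(S,\Omega_S\otimes K_S).
\end{matrix}$$
The first two vanishings give $H^1(S,\Omega_X^2(K_X+2L)|_S)=0$, so the bottom
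arrow is surjective. The left arrow is surjective by (\ref{mult}) and the third
vanishing. Hence the right arrow is surjective. By Serre duality, this says
that the contraction map
$$H^1(S,T_S)\rightarrow\mathrm{Hom}\,(H^0(S,K_S),H^1(S,\Omega_S))$$
is injective.

Let $u\in\Ker\theta_t$. Its Kodaira-Spencer class kills $V_t^{2,0}$. It also
kills $j_t^*H^{2,0}(X)$, since these classes are flat and of type $(2,0)$ on
all the surfaces of the family. By (\ref{decomp}) it kills $H^0(S,K_S)$, so it
is zero. The normal sequence then shows that $u$ comes from $H^0(S,T_X|_S)$,
and the fourth vanishing shows that it comes from $H^0(X,T_X)$.
\cqfd

{\bf The case of trivial canonical bundle.} Take any ample $H$, and let
$\omega$ be a nowhere vanishing holomorphic $3$-form on $X$. It identifies
$\mathcal{O}_S(L)$ with $K_S$, and $T_tB$ with $V_t^{2,0}$. The normal field
induced by $\xi\in H^0(X,T_X)$ corresponds to the $2$-form
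$j_t^*(\xi\lrcorner\,\omega)$. As $j_t^*H^{2,0}(X)\cap V_t^{2,0}=0$ by
(\ref{decomp}), Lemma \ref{torelli} shows that $\theta_t$ is injective. Thus
$\rk\theta_t=d=h$, and Proposition \ref{criterion} applies.
\cqfd

\begin{rema}{\rm If $K_X$ is a nontrivial torsion line bundle, (\ref{dh})
gives $d=h-1$ for large $n$. So in the examples of \cite{BO} mentioned in the
introduction, the linear system has one parameter too few.}
\end{rema}

{\bf The uniruled case.} We first change the birational model. The next lemma
is taken from \cite[section 2]{voisin}, where Mori's help is acknowledged, and
we prove it by the same method.

\begin{lemm}\label{model}
If $X$ is uniruled, there are a birational morphism $p:X'\rightarrow X$, with
$X'$ smooth and projective, and an ample divisor $H$ on $X'$ such that
$K_{X'}\cdot H^2<0$.
\end{lemm}
{\bf Proof.} By Mori's theorem (\cite{mori}, see also \cite{KM}), $X$ is
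birational to a normal $\mathbb{Q}$-factorial projective threefold $X_0$ with a
surjective morphism $f:X_0\rightarrow\Sigma$, where $\Sigma$ is projective of
dimension at most $2$ and $-K_{X_0}$ is $f$-ample. Write $K=K_{X_0}$, and let
$A$ be the pull-back of a very ample divisor on $\Sigma$. For large $k$, the
$\mathbb{Q}$-divisor $D=kA-K$ is ample, and the number
$$K\cdot D^2=k^2\,K\cdot A^2-2k\,K^2\cdot A+K^3$$
is negative. Indeed, $-K$ is ample on the fibres of $f$. So if $\dim\Sigma=2$ we
have $K\cdot A^2<0$; if $\dim\Sigma=1$ we have $A^2=0$ and $K^2\cdot A>0$; and
if $\Sigma$ is a point we have $A=0$ and $K^3<0$.

Let $X'$ be a smooth projective threefold with birational morphisms
$p:X'\rightarrow X$ and $q:X'\rightarrow X_0$. The projection formula gives
$K_{X'}\cdot(q^*D)^2=K\cdot D^2<0$. As $q^*D$ is nef, adding to it a small ample
$\mathbb{Q}$-divisor makes it ample and preserves this inequality. We take for
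$H$ an integral multiple of the result.
\cqfd

For a Hodge class $\alpha\in H^4(X,\mathbb{Z})$, the class $p^*\alpha$ is a
Hodge class and $\alpha=p_*p^*\alpha$. It is therefore enough to treat $X'$,
and we may assume that $K_X\cdot H^2<0$. By (\ref{dh}), Serre vanishing and
Riemann-Roch,
$$d-h=-\frac{n^2}{2}\,K_X\cdot H^2+O(n),$$
which tends to $+\infty$. For large $n$ and all $t\in B$, Lemma \ref{torelli}
now gives
$$\rk\theta_t\geq d-h^0(X,T_X)\geq h.$$
Proposition \ref{criterion} applies, and Theorem \ref{main} is proved.
\cqfd

\section{Appendix}

We prove Lemma \ref{irreducible}. As $\so(V)\cong\bigwedge^2V$, it is a form
of Steinberg's theorem on exterior powers of reflection representations
\cite[Chapter V, \S2, Exercise 3]{bourbaki}. The computation below uses only
(b) and the nondegeneracy of the intersection form.

We let $x\wedge y$ act on $V$ by
$z\mapsto\langle y,z\rangle x-\langle x,z\rangle y$. Let
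$\mathfrak{h}\subset\so(V)$ be a nonzero subspace stable under $\Gamma$. For
each $\delta\in\Delta$, it is stable under the operator
$$r_\delta(a):=s_\delta\, a\, s_\delta-a=a(\delta)\wedge\delta.$$
Take $a\neq0$ in $\mathfrak{h}$, and $\delta\in\Delta$ such that
$x:=a(\delta)\neq0$. Then $x\wedge\delta\in\mathfrak{h}$. Using
$\langle x,\delta\rangle=0$ and $\langle\delta,\delta\rangle=-2$, we find for
any $\epsilon\in\Delta$:
$$r_\epsilon(x\wedge\delta)=
\big(\langle\delta,\epsilon\rangle x-\langle x,\epsilon\rangle\delta\big)
\wedge\epsilon,$$
$$r_\delta r_\epsilon(x\wedge\delta)=
\langle\delta,\epsilon\rangle^2\,x\wedge\delta
-2\langle x,\epsilon\rangle\,\epsilon\wedge\delta.$$
Thus $\mathfrak{h}$ contains $V'\wedge\delta$, where $V'$ is the span of the
nonempty set
$$\Delta':=\{\epsilon\in\Delta\ :\ \langle x,\epsilon\rangle\neq0\}.$$
The space $V'$ is stable under each $s_\eta$, $\eta\in\Delta$. This is clear if
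$\eta\in\Delta'$, because then $\eta\in V'$. Otherwise $s_\eta$ fixes $x$ and
therefore preserves $\Delta'$. So $V'$ is stable under $\Gamma$ and contains a
vanishing cycle, and (b) gives $V'=V$. We have shown that
$V\wedge\delta\subset\mathfrak{h}$. Conjugating by $\Gamma$, we get the same
inclusion for every element of $\Delta$. Since $\Delta$ spans $V$, we conclude
that $\mathfrak{h}=\so(V)$.
\cqfd

\end{document}
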